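\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
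\newcommand{\pc}{\prec_{\mathrm{c}}}

\begin{document}
\title[Majorization and trace convexity]{Noncommutative majorization and trace convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend all three classical descriptions of majorization, by convex functions, by bistochastic maps and by unitary orbits, to tuples of self-adjoint operators that need not commute. The test functions are single-valued continuous noncommutative functions that are required to be convex only after the trace is applied. We prove that $a$ is dominated by $b$ on every such function if and only if a factorizable map sends $b$ to $a$, if and only if $a$ lies in the closed convex hull of the joint unitary orbit of $b$ in a larger tracial von Neumann algebra. We also obtain a formula for the distance to this hull. As applications, we characterize factorizable maps by Jensen's inequality and describe the majorization order of Kennedy and Skoufranis without multivalued functions. We determine the homogeneous trace-convex polynomials in any number of variables. Finally, we show that the larger algebra cannot be replaced by matrix algebras, even if $a$ is first divided by any constant less than four, and that the corresponding question about matrices is undecidable.
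\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of majorization that grew out of the work of Hardy, Littlewood and P\'olya \cite{HLP} rests on the fact that a single order relation can be recognized in three quite different ways. Let $\M_n$ denote the $n\times n$ complex matrices and $\tr$ the normalized trace. We will call a map {\em bistochastic} if it is unital, completely positive and trace-preserving.

\begin{thm}\label{thm:classical}
For self-adjoint $a,b\in\M_n$, the following are equivalent:
\begin{enumerate}
\item $\tr f(a)\le\tr f(b)$ for every continuous convex function $f$;
\item There is a bistochastic map $\Phi:\M_n\to\M_n$ with $\Phi(b)=a$;
\item The matrix $a$ is a convex combination of unitary conjugates of $b$.
\end{enumerate}
\end{thm}

There are versions of this theorem for von Neumann algebras \cite{Hiai} and for commuting tuples \cite{AM}. Its counterpart in probability is Strassen's theorem on martingale couplings \cite{Strassen}.

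Kennedy and Skoufranis \cite{KS} recently took up the case of tuples that do not commute. Following them, we write $a\prec b$ if one bistochastic map sends each $b_i$ to $a_i$. They characterized this relation using multivalued, matrix-valued convex functions from the noncommutative Choquet theory of \cite{DK}. Other characterizations appear in \cite{GJBDM,HKM}. They also found two obstacles to a closer analogy with Theorem~\ref{thm:classical}. Single-valued convex noncommutative functions do not determine the order, and the analogue of (3) fails already for pairs in $\M_4$. This leaves the following problem.

\begin{problem}\label{problem}
Is there a class of single-valued continuous functions of noncommuting variables whose trace inequalities characterize convex hulls of joint unitary orbits? If so, which completely positive maps correspond to them?
\end{problem}

We will solve this problem by imposing convexity on the trace of a function rather than on the function itself. Throughout, a {\em tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$, and inclusions are unital and trace-preserving. A {\em tuple} is a $k$-tuple of self-adjoint contractions; the bound on the norm is only a normalization. Let $A$ be the universal unital C*-algebra generated by $k$ self-adjoint contractions. Its elements are the uniform limits of noncommutative polynomials, which are the continuous noncommutative functions on the cube in the sense of \cite{DK}.

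\begin{defn}\label{defn:main}
A self-adjoint function $f\in A$ is {\em trace-convex} if $x\mapsto\tau(f(x))$ is convex on the set of tuples in every tracial algebra. For tuples $a$ and $b$ in tracial algebras, we will say that $a$ is {\em convexly majorized} by $b$, and write $a\pc b$, if
\[
\tau(f(a))\le\tau(f(b))
\]
for every trace-convex $f\in A$.
\end{defn}

For $k=1$, the trace-convex functions are exactly the continuous convex functions on $[-1,1]$.

Recall that a map $\Phi:N\to M$ between tracial algebras is {\em factorizable} if there is a tracial algebra $P$ containing $M$ and $N$ such that $\Phi$ is the restriction of the conditional expectation $E_M$ \cite{AD,HM}. For a tuple $b$ in $P$, let $U_P(b)$ denote its joint unitary orbit, consisting of the tuples $(ub_1u^*,\ldots,ub_ku^*)$ for unitaries $u\in P$. The following is our main result.

\begin{thm}\label{thm:main}
Let $a$ and $b$ be tuples in tracial algebras $M$ and $N$. The following are equivalent:
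\begin{enumerate}
\item $a\pc b$;
\item There is a factorizable map $\Phi:N\to M$ with $\Phi(b_i)=a_i$ for all $i$;
\item There is a tracial algebra $P$ containing $M$ and $N$ such that $a$ belongs to the norm closure of $\conv U_P(b)$.
\end{enumerate}
\end{thm}

The theorem has an exact quantitative form. For tuples we write $\|x\|_1=\sum_i\tau(|x_i|)$, and $\dist$ denotes distance in this norm. We will say that $f\in A_{\sa}$ is {\em $1$-Lipschitz} if $|\tau(f(x))-\tau(f(y))|\le\|x-y\|_1$ for all tuples $x,y$ in every tracial algebra.

\begin{thm}\label{thm:distance}
For $a$ and $b$ as above,
\[
\min_P\ \dist\big(a,\conv U_P(b)\big)=\sup_f\ \big(\tau(f(a))-\tau(f(b))\big),
\]
where $P$ ranges over the tracial algebras containing $M$ and $N$, and $f$ ranges over the $1$-Lipschitz trace-convex functions.
\end{thm}

The substance of these results is that there are enough trace-convex functions. In the commutative case they are obtained as pointwise maxima of affine functions, and this operation is unavailable here. Direct separation produces support functions of unitary orbits. Convex functions of that kind underlie the duality theory of Gangbo, Jekel, Nam and Shlyakhtenko \cite{GJNS}, but they need not be additive over direct sums or continuous in the moments of $x$, whereas $\tau(f(x))$ is both. We will instead prove a cancellation law using amalgamated free products and apply duality in the space of traces on $A$. The latter step adapts an argument of Dubra, Maccheroni and Ok from utility theory \cite{DMO}. The commutative case of Theorem~\ref{thm:distance} is contained in \cite{GRST}.

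As a first application, we obtain an intrinsic description of factorizability.

\begin{cor}\label{cor:jensen}
A bistochastic map $\Phi:N\to M$ is factorizable if and only if $\tau(f(\Phi(x)))\le\tau(f(x))$ for every $k$, every $k$-tuple $x$ in $N$ and every trace-convex $f$.
\end{cor}

The order $\prec$ is in general weaker than $\pc$. Our second application shows that it too is determined by trace-convex functions, so that multivalued functions can be avoided.

\begin{thm}\label{thm:channels}
For $n\in\bN$, there are trace-convex functions $f_c\in A$, indexed by $c\in(\M_n)_{\sa}^{k+1}$, such that tuples $a,b$ in $\M_n$ satisfy $a\prec b$ if and only if $\tr f_c(a)\le\tr f_c(b)$ for all $c$.
\end{thm}

It is natural to ask which polynomials are trace-convex. Polynomials that are convex in the operator order have degree at most two \cite{HMc}, and trace convexity in one variable is studied in \cite{KMN}. We will give a complete answer for homogeneous polynomials of even degree. Averaging the coefficients over cyclic rotations of each word does not affect the trace, so we may assume that they are cyclically invariant. We write $u^*$ for the reverse of a word $u$.

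\begin{thm}\label{thm:polynomials}
Let $p(x)=\sum_{|w|=2d}c_wx_w$ be a self-adjoint polynomial with cyclically invariant coefficients, where $d\ge1$. The following are equivalent:
\begin{enumerate}
\item The function $\tr p$ is convex on $(\M_n)_{\sa}^k$ for every $n$;
\item The matrix $[c_{u^*v}]_{|u|=|v|=d}$ is positive semidefinite;
\item $\tau(p(\Phi(x)))\le\tau(p(x))$ for every bistochastic map $\Phi$ between tracial algebras and every tuple $x$.
\end{enumerate}
These conditions hold if and only if $p$ is trace-convex.
\end{thm}

In particular, these polynomials cannot distinguish $\pc$ from $\prec$. We have not been able to decide whether arbitrary trace-convex polynomials suffice in Definition~\ref{defn:main}.

Finally, for tuples of matrices one would like to take $P$ to be a matrix algebra in Theorem~\ref{thm:main}, at least approximately. The failure of Connes' embedding conjecture \cite{JNVWY}, combined with \cite{HM2}, shows that this is not always possible. We will show that it remains impossible after a large, dimension-independent contraction of $a$. Fix $1/4<t\le1$, and consider tuples $a,b$ of traceless matrices of the same size with entries in $\mathbb{Q}(i)$, where the size and length are arbitrary. Write $H_m(b)$ for the convex hull of the joint unitary orbit of $b\otimes1_m$. Call $(a,b)$ {\em good} if $a\otimes1_m\in H_m(b)$ for some $m$, and {\em bad} if
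\[
\inf_m\ \dist\big(ta\otimes1_m,H_m(b)\big)>0.
\]

\begin{thm}\label{thm:undecidable}
There is a bad pair $(a,b)$ with $a\pc b$. Moreover, no algorithm halts on every bad pair and on no good pair. In particular, it is undecidable whether a pair is good or bad, given that it is one of the two.
\end{thm}

Section~\ref{sec:laws} contains background on laws and free products. In Section~\ref{sec:main}, we prove Theorems~\ref{thm:main} and~\ref{thm:distance} and Corollary~\ref{cor:jensen}. Theorem~\ref{thm:channels} is proved in Section~\ref{sec:channels}, Theorem~\ref{thm:polynomials} in Section~\ref{sec:polynomials}, and Theorem~\ref{thm:undecidable} in Section~\ref{sec:effective}.

\section{Noncommutative laws}\label{sec:laws}

In this section and the next, it will be convenient to allow finite traces that are not normalized. Let $\T\subseteq A^*$ be the cone of positive tracial functionals, with the weak* topology. The {\em law} of a tuple $x$ is the element $\mu_x\in\T$ given by $\mu_x(f)=\tau(f(x))$. By the GNS construction, every nonzero element of $\T$ is a law. The law of $x$ determines the algebra $W^*(x)$ together with its trace and generators, and direct sums of tuples correspond to sums of laws. We write $E_x$ for the trace-preserving conditional expectation onto $W^*(x)$.

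If tracial algebras $P_1$ and $P_2$ contain a common subalgebra $B$, then the amalgamated free product $P_1*_BP_2$ is a tracial algebra containing both, and
\begin{equation}\label{eq:amalgam}
E_{P_1}(y)=E_B(y)\quad\text{for } y\in P_2.
\end{equation}
We will also use the operator-valued form of Voiculescu's inequality \cite[Proposition 7.1]{Junge}. If $y_1,\ldots,y_m$ are self-adjoint, free over $B$, and satisfy $E_B(y_j)=0$, then
\[
\Big\|\sum_jy_j\Big\|\le\max_j\|y_j\|+2\Big\|\sum_jE_B(y_j^2)\Big\|^{1/2}.
\]
The following averaging argument is standard.

\begin{lem}\label{lem:average}
Let $M\subseteq P$ be tracial algebras and let $b$ be a tuple in $P$. There is a tracial algebra $\tilde P\supseteq P$ such that $E_M(b)$ belongs to the norm closure of $\conv U_{\tilde P}(b)$.
\end{lem}

\begin{proof}
Let $\tilde P=P*_M(M\mathbin{\bar\otimes}L(\bZ))$ and let $u$ be the canonical generator of $L(\bZ)$. Then $u$ commutes with $M$, and the algebras $u^jPu^{-j}$ are free over $M$. Applying the above inequality to $u^j(b_i-E_M(b_i))u^{-j}$ gives
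\[
\Big\|\frac1m\sum_{j=1}^mu^jb_iu^{-j}-E_M(b_i)\Big\|\le\frac{2+4\sqrt m}{m}.\qedhere
\]
\end{proof}

\section{Convex majorization}\label{sec:main}

In this section, we will measure the failure of majorization by a quantity depending on two laws, and show that it depends only on their difference.

Let $\mu,\nu\in\T$ satisfy $\mu(1)=\nu(1)$. As in \cite{BV}, a {\em coupling} of $\mu$ and $\nu$ is a positive trace $\sigma$ on the full unital free product $A*A$ that restricts to $\mu$ on the first factor and $\nu$ on the second. Equivalently, it is the joint law of two tuples $a,b$ in one algebra with $\mu_a=\mu$ and $\mu_b=\nu$. Couplings exist, for example by taking a tensor product. By Kaplansky's density theorem,
\begin{equation}\label{eq:cost}
\|E_a(b-a)\|_1=\sup\Big\{\sum_i\tau\big((b_i-a_i)g_i(a)\big):g_i\in A_{\sa},\ \|g_i\|\le1\Big\}.
\end{equation}
Hence this quantity, which we call the {\em cost} of $\sigma$, is a sublinear and weak* lower semicontinuous function of $\sigma$.

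\begin{defn}
For $\mu,\nu\in\T$ with $\mu(1)=\nu(1)$, let $D(\mu,\nu)$ be the least cost of a coupling of $\mu$ and $\nu$.
\end{defn}

The minimum exists because the set of couplings is weak* compact.

\begin{prop}\label{prop:properties}
The function $D$ is jointly sublinear and weak* lower semicontinuous. It satisfies $D(\mu,\mu)=0$ and
\[
D(\mu,\rho)\le D(\mu,\nu)+D(\nu,\rho).
\]
\end{prop}

\begin{proof}
Sublinearity follows by adding and scaling couplings. If $(\mu_\alpha,\nu_\alpha)$ converges to $(\mu,\nu)$, then the corresponding optimal couplings are eventually bounded, and each of their cluster points is a coupling of $\mu$ and $\nu$. Thus lower semicontinuity follows from \eqref{eq:cost}. Taking $a=b$ gives $D(\mu,\mu)=0$.

For the last assertion, realize optimal couplings by $(a,b)$ in $P_1$ and $(b',c)$ in $P_2$. Since $b$ and $b'$ have the same law, we can identify them and form $P_1*_{W^*(b)}P_2$. By \eqref{eq:amalgam},
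\[
E_a(c-a)=E_a(b-a)+E_aE_{P_1}(c-b)=E_a(b-a)+E_aE_b(c-b).
\]
The result follows because $E_a$ is contractive for $\|\cdot\|_1$.
\end{proof}

The next result says that a common direct summand is of no help.

\begin{prop}\label{prop:cancel}
For $\mu,\nu,\eta\in\T$ with $\mu(1)=\nu(1)$,
\[
D(\mu+\eta,\nu+\eta)=D(\mu,\nu).
\]
\end{prop}

\begin{proof}
Sublinearity gives $D(\mu+\eta,\nu+\eta)\le D(\mu,\nu)$. For the reverse inequality, fix $m\in\bN$ and let $\rho_j=(m-j)\mu+j\nu+\eta$ for $0\le j\le m$. The pair $(\rho_j,\rho_{j+1})$ is obtained from $(\mu+\eta,\nu+\eta)$ by adding the same element of $\T$ to both entries. Hence $D(\rho_j,\rho_{j+1})\le D(\mu+\eta,\nu+\eta)$. The triangle inequality and homogeneity now give
\[
D\big(\mu+\tfrac1m\eta,\nu+\tfrac1m\eta\big)=\tfrac1mD(\rho_0,\rho_m)\le D(\mu+\eta,\nu+\eta).
\]
Let $m\to\infty$ and apply lower semicontinuity.
\end{proof}

\begin{prop}\label{prop:duality}
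For tracial states $\mu$ and $\nu$ on $A$, $D(\mu,\nu)$ is at most the supremum of $\mu(f)-\nu(f)$ over the $1$-Lipschitz trace-convex functions $f$.
\end{prop}

\begin{proof}
Let $W\subseteq A^*_{\sa}$ be the weak* closed subspace of tracial functionals that vanish at $1$. For $\phi\in W$, the Jordan decomposition $\phi=\phi_+-\phi_-$ is invariant under inner automorphisms by uniqueness. Hence $\phi_\pm\in\T$, and $\phi_\pm(1)=\|\phi\|/2$.

Define $q$ on $W$ by $q(\mu-\nu)=D(\mu,\nu)$. This is well defined, since if $\mu-\nu=\mu'-\nu'$, then Proposition~\ref{prop:cancel} gives
\[
D(\mu,\nu)=D(\mu+\nu',\nu+\nu')=D(\mu'+\nu,\nu'+\nu)=D(\mu',\nu').
\]
Set $q=\infty$ outside $W$. Then $q$ is sublinear on $A^*_{\sa}$.

We claim that $q$ is weak* lower semicontinuous. Its sublevel sets are convex, so by the Krein--\v Smulian theorem it suffices to consider a bounded net $\phi^\alpha\to\phi$ with $q(\phi^\alpha)\le r$. After passing to a subnet, $\phi^\alpha_+\to\mu$ and $\phi^\alpha_-\to\nu$ for some $\mu,\nu\in\T$. Then $\phi=\mu-\nu$, and $q(\phi)=D(\mu,\nu)\le r$ by Proposition~\ref{prop:properties}. This establishes the claim.

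By the Hahn--Banach theorem, $q$ is the supremum of the weak* continuous linear functionals that it dominates. In other words, $D(\mu,\nu)$ is the supremum of $\mu(f)-\nu(f)$ over all $f\in A_{\sa}$ satisfying
\begin{equation}\label{eq:dominated}
\mu'(f)-\nu'(f)\le D(\mu',\nu')
\end{equation}
for all $\mu',\nu'\in\T$ of equal mass. It remains to show that such an $f$ is $1$-Lipschitz and trace-convex.

Let $x,y$ be tuples in a tracial algebra $M$. Since $D(\mu_x,\mu_y)\le\|x-y\|_1$, and likewise with $x$ and $y$ exchanged, $f$ is $1$-Lipschitz. For $0<s<1$, let $z=sx+(1-s)y$ and equip $M\oplus M$ with the trace $s\tau\oplus(1-s)\tau$. The expectation of $x\oplus y$ onto the diagonal copy of $M$ is $z\oplus z$. Therefore $D(\mu_z,s\mu_x+(1-s)\mu_y)=0$, and \eqref{eq:dominated} gives
\[
\tau(f(z))\le s\tau(f(x))+(1-s)\tau(f(y)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
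Let $S$ denote the supremum in the statement. If $f$ is $1$-Lipschitz and trace-convex and $a'\in\conv U_P(b)$, then
\[
\tau(f(a))\le\tau(f(a'))+\|a-a'\|_1\le\tau(f(b))+\|a-a'\|_1.
\]
Hence $S\le\dist(a,\conv U_P(b))$ for every $P$.

Conversely, realize an optimal coupling of $\mu_a$ and $\mu_b$ in a tracial algebra $P_0$, and let
\[
P=M*_{W^*(a)}\big(P_0*_{W^*(b)}N\big).
\]
By \eqref{eq:amalgam}, $E_M(b)=E_a(b)$. Thus Proposition~\ref{prop:duality} gives
\begin{equation}\label{eq:optimal}
\|E_M(b)-a\|_1=D(\mu_a,\mu_b)\le S.
\end{equation}
By Lemma~\ref{lem:average}, $\dist(a,\conv U_{\tilde P}(b))\le S$ for some $\tilde P\supseteq P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) $\Rightarrow$ (2) In this case $S=0$, so $E_M(b)=a$ by \eqref{eq:optimal}.

(2) $\Rightarrow$ (3) This is Lemma~\ref{lem:average}.

(3) $\Rightarrow$ (1) If $f$ is trace-convex, then $x\mapsto\tau(f(x))$ is convex, unitarily invariant and norm continuous on the tuples in $P$.
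\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jensen}]
Factorizable maps satisfy the inequalities by Theorem~\ref{thm:main}. Conversely, if the inequalities hold, then for each finite set $F$ of self-adjoint contractions in $N$ there is a tracial algebra $P_F\supseteq M,N$ in which $E_M$ agrees with $\Phi$ on $F$. Form the tracial ultraproduct of the $P_F$ along a cofinal ultrafilter. It contains $M$ and $N$, and there $\tau(xy)=\tau(\Phi(x)y)$ for all $x\in N$ and $y\in M$. Hence $\Phi=E_M|_N$.
\end{proof}

By \cite[Theorem 2.2]{HM}, the factorizable maps on $\M_n$ are precisely the maps
\[
\Phi_u(x)=(\id\otimes\tau)\big(u(x\otimes1)u^*\big),
\]
where $u$ is a unitary in $\M_n\otimes P$ for a tracial algebra $P$.

\begin{exam}\label{exam:schur}
The orders $\prec$ and $\pc$ differ on the pairs considered in \cite[Section 9]{KS}. Let $\Phi$ be a bistochastic Schur multiplier on $\M_4$ that is not factorizable \cite[Example 3.2]{HM}. Let $b_1$ be a diagonal contraction with distinct real entries, let $b_2$ have every entry equal to $1/4$, and let $a=\Phi(b)$. Then $a\prec b$.

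Suppose $\Phi_u(b)=a$. Since $a_1=b_1$, comparing $2$-norms shows that $u$ commutes with $b_1\otimes1$. Thus $u$ is diagonal and $\Phi_u$ is a Schur multiplier. It agrees with $\Phi$ on $b_2$, so it equals $\Phi$, a contradiction. By Theorem~\ref{thm:main}, there is a trace-convex function $f$ of two variables with $\tr f(\Phi(b))>\tr f(b)$.
\end{exam}

\section{Interpolation by quantum channels}\label{sec:channels}

In this section, we will prove Theorem~\ref{thm:channels}. The quantities involved are forms of the conditional min-entropy used in \cite{GJBDM}. The new point is that each of them is the trace of a single continuous function, in all dimensions at once.

For a unital C*-algebra $B$, let
\[
\E(B)=\{e\in(\M_n\otimes B)^+:(\tr\otimes\id)(e)=1\}.
\]
Every element of $\E(B)$ has norm at most $n^2$. For $c=(c_0,\ldots,c_k)\in(\M_n)_{\sa}^{k+1}$ and a tuple $x$ in a tracial algebra $M$, put $x_0=1$ and define
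\[
h_c(x)=\max_{e\in\E(M)}(\tr\otimes\tau)\Big(e\sum_{i=0}^kc_i\otimes x_i\Big).
\]

\begin{prop}\label{prop:entropy}
There is a trace-convex $f_c\in A$ such that $h_c(x)=\tau(f_c(x))$ for every tuple $x$ in every tracial algebra.
\end{prop}

\begin{proof}
Applying $\id\otimes E_x$ shows that the maximum is unchanged if $M$ is replaced by $W^*(x)$. Thus $h_c(x)$ depends only on $\mu_x$. It is an affine function of $\mu_x$ because $\E(M_1\oplus M_2)=\E(M_1)\times\E(M_2)$. It is upper semicontinuous because, if a sequence of laws converges, then the corresponding maximizers define an element of $\E$ for the tracial ultraproduct.

For lower semicontinuity, it suffices to show that the supremum is unchanged if $e$ is restricted to the values at $x$ of elements of $\E(A)$. Given $e\in\E(W^*(x))$, Kaplansky's theorem provides a bounded sequence $e_j\in(\M_n\otimes A)^+$ with $e_j(x)\to e$ in $2$-norm. Let $s_j=(\tr\otimes\id)(e_j)$ and $g_j=\max(s_j,1)^{-1/2}$. Then
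\[
(1\otimes g_j)e_j(1\otimes g_j)+1\otimes(1-g_js_jg_j)\in\E(A),
\]
and the values of these elements at $x$ converge to $e$, since $s_j(x)\to1$.

Every continuous affine real function on the tracial state space of a unital C*-algebra is evaluation at a self-adjoint element \cite{CP}. This yields $f_c$. It is trace-convex because $h_c$ is a supremum of affine functions of $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:channels}]
For a tuple $x$ in $\M_n$, Choi's theorem gives
\[
\tr f_c(x)=\max_\Psi\ \sum_{i=0}^k\tr\big(c_i^T\Psi(x_i)\big),
\]
where $\Psi$ ranges over the trace-preserving completely positive maps on $\M_n$. If $a=\Phi(b)$ with $\Phi$ bistochastic, then composing with $\Phi$ shows that $\tr f_c(a)\le\tr f_c(b)$. Conversely, these inequalities imply $\sum_i\tr(c_i^Ta_i)\le\tr f_c(b)$ for all $c$. Hence no linear functional separates $(1,a_1,\ldots,a_k)$ from the compact convex set of all $(\Psi(1),\Psi(b_1),\ldots,\Psi(b_k))$, and so $a\prec b$.
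\end{proof}

\section{Trace-convex polynomials}\label{sec:polynomials}

The proof of Theorem~\ref{thm:polynomials} reduces Jensen's inequality to a moment problem in one real variable. Let $C=[c_{u^*v}]$. Inner products are conjugate-linear in the first variable.

\begin{proof}[Proof of Theorem~\ref{thm:polynomials}]
(1) $\Rightarrow$ (2) Let $x\in(\M_n)_{\sa}^k$ and $\xi\in\bC^n$, and define self-adjoint matrices of size $n+1$ by
\[
y_i(s)=\begin{bmatrix}x_i&s\,x_i\xi\\ s\,(x_i\xi)^*&0\end{bmatrix}.
\]
The unnormalized trace of $p(y(s))$ is a sum over closed paths of indices. A path contributing to the coefficient of $s^2$ visits the last index exactly once, and it can do so in any of $2d$ positions. By cyclic invariance, this coefficient is $2d\langle\xi,p(x)\xi\rangle$. Convexity therefore implies $\langle\xi,p(x)\xi\rangle\ge0$.

Fix scalars $\zeta_v$ for $|v|=d$, and let $R>0$. Take an orthonormal basis consisting of vectors $e_w$ for $|w|<d$ and one further vector $e_\infty$. Define $l_ie_\infty=0$ and
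\[
l_ie_w=e_{iw}\quad(|w|<d-1),\qquad l_ie_w=R\zeta_{iw}e_\infty\quad(|w|=d-1).
\]
Let $x_i=l_i+l_i^*$ and $\xi=e_\emptyset$. For $|v|=d$, the vector $x_v\xi-R\zeta_ve_\infty$ is orthogonal to $e_\infty$ and independent of $R$. Hence
\[
0\le\langle\xi,p(x)\xi\rangle=\sum_{u,v}c_{u^*v}\langle x_u\xi,x_v\xi\rangle=R^2\langle\zeta,C\zeta\rangle+O(1).
\]
Letting $R\to\infty$ gives $C\ge0$.

(2) $\Rightarrow$ (3) Let $\Phi:N\to M$ be bistochastic and let $y=\Phi(x)$. For $0\le j\le2d$, put
\[
T_j=\sum_wc_w\,\tau\big(\Phi(x_{w_1}\cdots x_{w_j})\,y_{w_{j+1}}\cdots y_{w_{2d}}\big).
\]
Then $T_0=T_1=\tau(p(y))$ and $T_{2d}=\tau(p(x))$.

Since $\Phi$ is completely positive, $\langle g\otimes h,g'\otimes h'\rangle=\tau(h^*\Phi(g^*g')h')$ is a positive semidefinite form on $N\otimes M$. For $0\le\alpha\le d$ and $|v|=d$, let
\[
\xi_{\alpha,v}=x_{v_1}\cdots x_{v_\alpha}\otimes y_{v_{\alpha+1}}\cdots y_{v_d}.
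\]
The inner product $\langle\xi_{\alpha,u},\xi_{\beta,v}\rangle$ is the trace of the word $u^*v$, in which a block of $\alpha+\beta$ consecutive letters is evaluated at $x$ and placed inside $\Phi$, and the other letters are evaluated at $y$. By cyclic invariance of the coefficients and the trace,
\[
T_{\alpha+\beta}=\sum_{u,v}c_{u^*v}\langle\xi_{\alpha,u},\xi_{\beta,v}\rangle.
\]
Since $C\ge0$, the Hankel matrix $[T_{\alpha+\beta}]$ is positive semidefinite. Thus the linear functional $s^j\mapsto T_j$ is nonnegative on squares, and hence on all nonnegative real polynomials of degree at most $2d$. Applying it to $s^{2d}-1-2d(s-1)$ gives
\[
0\le T_{2d}-T_0-2d(T_1-T_0)=\tau(p(x))-\tau(p(y)).
\]

(3) $\Rightarrow$ (1) Applying (3) to the map $x\oplus y\mapsto sx+(1-s)y$ from $M\oplus M$ to $M$ shows that $p$ is trace-convex. By homogeneity, trace convexity implies (1).
\end{proof}

It follows that the function in Example~\ref{exam:schur} cannot be a sum of homogeneous trace-convex polynomials of even degree.

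\section{Effective verification and unitary orbits of matrices}\label{sec:effective}

In this section, we will prove Theorem~\ref{thm:undecidable}. The plan is to encode a nonlocal game as a linear subspace and then test that subspace with matrices. This is modelled on the work of Bri\"et, Regev and Saket on the noncommutative Grothendieck problem \cite{BRS}. The encoding uses Khot's smooth label cover construction \cite{Khot}, whose quantum version is studied in \cite{CMPS}.

Let $\F_n$ be the convex hull of the maps $\Phi_u$ with $u\in\M_n\otimes\M_m$ unitary and $m\in\bN$. Let $\delta(x)=\tr(x)1$, and write $\Phi^{(t)}=t\Phi+(1-t)\delta$.

\subsection{An inequality on a tree}

For a finite set $J$, let $\Gamma$ be the free product of copies of $\bZ/2\bZ$ with generators $g_j$, $j\in J$, and let $\lambda$ be its left regular representation. The following lemma is the source of the constant $1/4$. Its proof uses the resolvent recursion underlying Lehner's norm formula \cite{Lehner}.

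\begin{lem}\label{lem:tree}
Let $s_j$ be elements of a tracial algebra $P$ such that $L=\sum_j\lambda(g_j)\otimes s_j$ is a contraction. Then for every $z>1$,
\[
\sum_j\|s_j\|_2^2\le\frac{z^2}4+C_z\sum_j\|s_j\|_4^4,\qquad C_z=\frac z{(z-1)^3}.
\]
\end{lem}

\begin{proof}
Replacing $s_j$ by $\left[\begin{smallmatrix}0&s_j\\s_j^*&0\end{smallmatrix}\right]$ changes none of the norms, so we may assume $s_j=s_j^*$. View $L$ as a matrix over $P$ indexed by $\Gamma$. Its nonzero entries lie on the edges $\{g,g_jg\}$ of a tree. Let $Z$ be the $(e,e)$ entry of $(z-L)^{-1}$. Define $Z_j$ in the same way after compressing $L$ to the component of $e$ that remains when the edge $\{e,g_j\}$ is removed. Right translation by $g_j$ exchanges the two components, so taking Schur complements gives
\[
Z^{-1}=z-\sum_is_iZ_is_i,\qquad Z_j^{-1}=Z^{-1}+s_jZ_js_j.
\]
The operators $Z$ and $Z_j$ are positive with norm at most $(z-1)^{-1}$, and $0\le Z^{-1}\le z$. Since $Z-Z_j=Zs_jZ_js_jZ_j$,
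\[
\big|\tau\big(Z^{-1}s_j(Z-Z_j)s_j\big)\big|\le\|s_jZ^{-1}s_j\|_2\|Z-Z_j\|_2\le C_z\|s_j\|_4^4.
\]
Putting $y=Z^{-1/2}s_jZ^{1/2}$, we have $\|s_j\|_2^2=\tau(y^2)\le\tau(y^*y)=\tau(Z^{-1}s_jZs_j)$. Finally,
\[
\sum_j\tau(Z^{-1}s_jZ_js_j)=\tau\big(Z^{-1}(z-Z^{-1})\big)\le z^2/4.
\]
Combining the last three estimates proves the lemma.
\end{proof}

\subsection{Testing a subspace}

Let $V$ and $J$ be finite sets with $|J|\ge3$, and let $\cS\subseteq\bC^{V\times J}$ be a subspace defined by rational equations. We will say that $\cS$ is {\em solvable} if there are $m\in\bN$ and $(p_{v,j})\in\cS\otimes\M_m$ such that, for each $v$, the $p_{v,j}$ are projections with sum $1$. Define
\[
\iota(\cS)=\sup\ \bE_v\sum_j\|s_{v,j}\|_4^4.
\]
Here $v\in V$ is uniformly distributed. The supremum is over tracial ultraproducts $P$ of matrix algebras and $s\in\cS\otimes P$ satisfying $\sum_js_{v,j}^*s_{v,j}\le1$ and $\sum_js_{v,j}s_{v,j}^*\le1$ for all $v$.

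\begin{prop}\label{prop:test}
Given $\cS$ and $R\in\bN$, one can compute $n=n(R)$ and a rational linear functional $Q_R$ on the $*$-preserving maps on $\M_n$ such that $|Q_R(\delta)|\le R2^{-R}$ and the following hold.
\begin{enumerate}
\item If $\cS$ is solvable, then $Q_R(\Phi)=1$ for some $\Phi\in\F_n$.
\item For every $z>1$, we have $\limsup_{R}\sup_{\F_{n(R)}}Q_R\le z^2/4+C_z\iota(\cS)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Gamma$ is residually finite, a search finds a finite quotient $G_R$ into which the ball $B_R\subseteq\Gamma$ of radius $R$ injects. Let $\lambda_R$ be the representation of $\Gamma$ on $\ell^2(G_R)$, and put $n=|V||G_R|\ge2^R$. The matrices
\[
K_{v,g}=e_{vv}\otimes\lambda_R(g)\in\M_n,\qquad v\in V,\ g\in B_R,
\]
are orthogonal, with squared $2$-norm $1/|V|$. Let $\Pi$ be the orthogonal projection of $L^2(\M_n)$ onto $\{\sum\xi_{v,j}K_{v,g_j}:\xi\in\cS\}$. Let $\Pi'$ be the projection onto the orthogonal complement of this space within the span of all the $K_{v,g}$.

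For a map $\Phi(x)=\sum_iY_ixY_i^*$, define
\[
Q_R(\Phi)=\sum_i\big(\|\Pi Y_i\|_2^2-R\|\Pi'Y_i\|_2^2\big).
\]
This is a rational linear function of the Choi matrix of $\Phi$. For $\delta$, the $Y_i$ can be taken to be $1/n$ times an orthonormal basis. The ranks of $\Pi$ and $\Pi'$ add up to at most $n$, so $|Q_R(\delta)|\le R/n$. Expanding a unitary $u\in\M_n\otimes\M_m$ in an orthonormal basis of $\M_m$ gives
\[
Q_R(\Phi_u)=\|(\Pi\otimes\id)u\|_2^2-R\|(\Pi'\otimes\id)u\|_2^2.
\]
For (1), take the unitary $u=\sum_{v,j}K_{v,g_j}\otimes p_{v,j}$.

For (2), we may assume that the upper limit $\theta$ is positive. Along a subsequence, choose unitaries $u_R\in\M_{n(R)}\otimes\M_{m(R)}$ with $0\le Q_R(\Phi_{u_R})\to\theta$. Let $u_{R,v}$ be the $(v,v)$ block of $u_R$, and let
\[
s^R_{v,g}=(\tr\otimes\id)\big((\lambda_R(g)^*\otimes1)u_{R,v}\big).
\]
These contractions define elements $s_{v,g}$ of an ultraproduct $P$ of the $\M_{m(R)}$. Write $s_{v,j}=s_{v,g_j}$. Since $\|(\Pi'\otimes\id)u_R\|_2^2\le1/R$, we have $s_{v,g}=0$ unless $g$ is a generator, and $(s_{v,j})\in\cS\otimes P$. Moreover, $\theta\le\bE_v\sum_j\|s_{v,j}\|_2^2$.

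The representations $\lambda_R$ embed $L(\Gamma)\mathbin{\bar\otimes}P$ in the tracial ultraproduct of the algebras $\M_{|G_R|}\otimes\M_{m(R)}$. The conditional expectation of $(u_{R,v})_R$ onto this subalgebra has Fourier coefficients $s_{v,g}$. Hence $L_v=\sum_j\lambda(g_j)\otimes s_{v,j}$ is a contraction. Taking expectations of $L_v^*L_v$ and $L_vL_v^*$ onto $P$ gives the two inequalities required in the definition of $\iota(\cS)$. Now apply Lemma~\ref{lem:tree} and average over $v$.
\end{proof}

\subsection{Encoding the halting problem}

Let $\omega(\G)$ denote the supremum of the winning probabilities of finite-dimensional entangled strategies for a two-player game $\G$. We will use two results.

First, \cite{JNVWY} gives an algorithm assigning a game $\G_0$ to each Turing machine, with the following properties. If the machine does not halt, then $\omega(\G_0)\le1/2$. If it halts, then there is a perfect synchronous strategy. That is, there are projective measurements $(p^q_\alpha)_\alpha$ in a matrix algebra such that $p^q_\alpha p^{q'}_{\alpha'}=0$ whenever the answers $(\alpha,\alpha')$ lose on a question pair $(q,q')$ of positive probability.

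Second, if $\omega(\G)<1$, then the values $\omega(\G^r)$ of the parallel repetitions of $\G$ tend to $0$ \cite{Yuen}.

\begin{prop}\label{prop:games}
Given a Turing machine and integers $T>r\ge1$, one can compute a subspace $\cS_{r,T}$ as above with the following properties. If the machine halts, then every $\cS_{r,T}$ is solvable. If it does not halt, then $\inf_{r,T}\iota(\cS_{r,T})=0$.
\end{prop}

\begin{proof}
We first put $\G_0$ in a convenient form. Let $X$ consist of a symbol $(i,q,\alpha)$ for each player $i$, question $q$ and answer $\alpha$, together with one extra symbol for each losing quadruple $(q,q',\alpha,\alpha')$ of positive probability. Let $\C$ consist of the following subsets of $X$:
\begin{itemize}
\item the sets $c(i,q)=\{(i,q,\alpha)\}_\alpha$;
\item for each such losing quadruple, the set containing $(1,q,\alpha)$, $(2,q',\alpha')$ and its extra symbol.
\end{itemize}
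If the machine halts, then there are projections $p_x$ in a matrix algebra with $\sum_{x\in c}p_x=1$ for all $c\in\C$.

In the game $\G$, the referee chooses $c\in\C$ and then $x\in c$, both uniformly. The first player receives $c$ and names some $y\in c$. The second receives $x$ and returns a bit. They win if this bit equals $[x=y]$, the indicator that $x=y$.

We claim that $\omega(\G)=1$ implies $\omega(\G_0)=1$. Take a sequence of projective strategies $(A^c_x,B_x,\psi)$ for $\G$ with winning probabilities tending to $1$, and write $\approx$ for equality up to $o(1)$. Then $(A^c_x\otimes1)\psi\approx(1\otimes B_x)\psi$ for $x\in c$. Consequently $(1\otimes B_{x'}B_x)\psi\approx0$ whenever $x\ne x'$ lie in a common member of $\C$.

To play $\G_0$, the first player measures $A^{c(1,q)}$. The second measures the projections $B_{x'}$, $x'\in c(2,q')$, one after another and reports the first success. Moving each factor to the first player's side shows that the operator for the outcome $x'$ sends $\psi$ approximately to $(1\otimes B_{x'})\psi$. Thus some success occurs with probability $1-o(1)$, and a losing pair $(x,x')$ occurs with probability $\|(1\otimes B_{x'}B_x)\psi\|^2+o(1)=o(1)$. This proves the claim.

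Now let $V=\C^T$ and $J=X^T$. Given $v=(c_1,\ldots,c_T)$, choose an $r$-element set $I\subseteq\{1,\ldots,T\}$ and elements $x_i\in c_i$ for $i\in I$, uniformly and independently. Let
\[
w=\big(I,(x_i)_{i\in I},(c_i)_{i\notin I}\big),\qquad
\pi_w(j)=\big(([j_i=x_i])_{i\in I},(j_i)_{i\notin I}\big)\quad(j\in J).
\]
The fibres of $\pi_w$ have at most $|X|^r$ elements. For fixed $v$ and $j\ne j'$, the probability that $\pi_w(j)=\pi_w(j')$ is at most $r/T$.

Let $\cS_{r,T}$ consist of the $\xi\in\bC^{V\times J}$ satisfying two conditions. First, $\xi_{v,j}=0$ unless $j\in c_1\times\cdots\times c_T$. Second, for all $w$ and $l$, the sum $\sum_{\pi_w(j)=l}\xi_{v,j}$ is the same for every $v$ that can give rise to $w$. If the machine halts, then $p_{v,j}=p_{j_1}\otimes\cdots\otimes p_{j_T}$, for $j\in c_1\times\cdots\times c_T$, shows that $\cS_{r,T}$ is solvable.

Let $s$ be as in the definition of $\iota(\cS_{r,T})$, and put
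\[
A_{v,w,l}=\sum_{\pi_w(j)=l}s_{v,j}^*s_{v,j},\qquad B_{w,l}=\bE[A_{v,w,l}\mid w],\qquad Y_{w,l}=\Big|\sum_{\pi_w(j)=l}s_{v,j}\Big|^2.
\]
By the definition of $\cS_{r,T}$, the element $Y_{w,l}$ does not depend on $v$. The difference $Y_{w,l}-A_{v,w,l}$ is a sum of at most $|X|^{2r}$ terms $s_{v,j}^*s_{v,j'}$ with $j\ne j'$. Since conditional expectations minimize mean square distance, the Cauchy--Schwarz inequality gives
\begin{align*}
\bE\sum_l\|A_{v,w,l}-B_{w,l}\|_2^2&\le\bE\sum_l\|A_{v,w,l}-Y_{w,l}\|_2^2\\
&\le|X|^{2r}\frac rT\,\bE_v\sum_{j,j'}\tau(s_{v,j}s_{v,j}^*s_{v,j'}s_{v,j'}^*)\le|X|^{2r}\frac rT.
\end{align*}

Next, $\bE\sum_l\tau(A_{v,w,l}B_{w,l})\le\omega(\G^r)$. Indeed, the families $(s_{v,j}^*s_{v,j})_j$ and $(B_{w,l})_l$ are positive with sum at most $1$, so they lift to matrix families that can be completed to measurements. Players of $\G^r$ can use shared randomness to choose $I$ and $(c_i)_{i\notin I}$, and place their questions in the positions $I$. They then apply these measurements, with one side transposed, to a maximally entangled state. They win whenever their outcomes satisfy $\pi_w(j)=l$.

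Since $\tau$ is nonnegative on products of two positive elements, we conclude that
\begin{align*}
\bE_v\sum_j\|s_{v,j}\|_4^4&\le\bE\sum_l\|A_{v,w,l}\|_2^2\\
&=\bE\sum_l\tau(A_{v,w,l}B_{w,l})+\bE\sum_l\|A_{v,w,l}-B_{w,l}\|_2^2\\
&\le\omega(\G^r)+|X|^{2r}r/T.
\end{align*}
If the machine does not halt, then $\omega(\G)<1$. The right side can then be made arbitrarily small by choosing first $r$ and then $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
For each $n$, fix a rational basis $b$ of the traceless self-adjoint matrices, consisting of contractions. Consider the affine space of unital, trace-preserving, $*$-preserving maps $\Psi$ on $\M_n$. Each such map is determined by $\Psi(b)$, and $\Psi^{(t)}(b)=t\Psi(b)$. Suppose $\Psi$ is rational. If $\Psi\in\F_n$, then $(\Psi(b),b)$ is good, as one sees by passing to a common multiple $m$ of the dimensions and averaging over the unitaries in $1\otimes\M_m$. If $\Psi^{(t)}\notin\overline{\F_n}$, then $(\Psi(b),b)$ is bad, as one sees by applying the partial trace.

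Suppose an algorithm halts on every bad pair and on no good pair. Choose a rational $\epsilon>0$ with $t(1-3\epsilon)-\epsilon>1/4+\epsilon$. Given a Turing machine, each triple $(r,T,R)$ determines $n$ and $Q=Q_R$ by Propositions~\ref{prop:test} and~\ref{prop:games}.

By \cite{Watrous}, the mixed unitary maps, and hence $\F_n$, contain a ball of explicit radius about $\delta$ in the above affine space. Thus $\F_n$ contains a ball of computable radius about $\Phi^{(1-\epsilon)}$ for every $\Phi\in\F_n$. Taking a sufficiently fine net, we can compute a finite set $\mathcal N$ of rational bistochastic maps with the following property: for every $\Phi\in\F_n$, some $\Psi\in\mathcal N\cap\F_n$ satisfies $Q(\Psi)\ge Q(\Phi^{(1-\epsilon)})-\epsilon$.

For all triples in parallel, run the algorithm on $(\Psi(b),b)$ for each $\Psi\in\mathcal N$ with $Q(\Psi)\ge1-3\epsilon$. Stop if, for some triple, all of these runs halt.

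If the machine halts, then for every triple there is $\Phi\in\F_n$ with $Q(\Phi)=1$. Since $|Q(\delta)|\le1$, one of the tested pairs is good, so the procedure never stops. If the machine does not halt, then for some triple $Q\le1/4+\epsilon$ on $\overline{\F_n}$ and $|Q(\delta)|\le\epsilon$. Every tested map for this triple satisfies
\[
Q(\Psi^{(t)})\ge t(1-3\epsilon)-\epsilon>1/4+\epsilon,
\]
so every tested pair is bad and the procedure stops. Hence the set of non-halting machines is recursively enumerable, a contradiction.

It remains to find a bad pair with $a\pc b$. By Theorem~\ref{thm:main}, $a\pc b$ if and only if there is a tracial state on the $*$-algebra generated by the entries of a universal $n\times n$ unitary $u$ whose second moments satisfy $\Phi_u(b)=a$. For $d\in\bN$, consider the linear functionals on $*$-polynomials of degree at most $2d$ that are unital, tracial, nonnegative on Hermitian squares, bounded by $1$ on monomials, zero on multiples of the unitarity relations, and satisfy these moment equations. Whether such a functional exists is decidable by Tarski's theorem. By compactness and the GNS construction, one exists for every $d$ precisely when $a\pc b$.

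There is therefore an algorithm that halts exactly when $a\pc b$ fails. It halts on no good pair, so by what we have just proved, it fails to halt on some bad pair. That pair satisfies $a\pc b$.
\end{proof}

\end{document}
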